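\documentclass[letterpaper,11pt]{article}

\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\fmin}{f_{\min}}
\newcommand{\fmax}{f_{\max}}
\newcommand{\fr}{f_{\mathrm{ratio}}}
\newcommand{\algbox}[1]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\linewidth}#1\end{minipage}}\par\medskip}

\title{{\bf A Threshold Algorithm for Online Weighted Rank Function Maximization under Matroid Constraints}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An online algorithm grows an independent set of a matroid on $m$ elements while $n$ weighted rank functions arrive, and each function pays its value on the set held in its round. Buchbinder, Naor, Ravi and Singh gave an $O(\log^2 n\log m\log \fr)$-competitive algorithm for this problem, where $\fr$ measures the spread of the weights. Their algorithm solves a linear program online and rounds the solution.

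We give a short, elementary proof of their theorem, with the better ratio $O(\log m\log(n\fr))$. Every element draws a random threshold, and it is selected, if the matroid allows, once its accumulated marginal value reaches that threshold. The analysis uses only diminishing returns and one application of the matroid exchange axiom. It also gives a polylogarithmic ratio for arbitrary monotone submodular functions, a case that Buchbinder et al.\ left open.
\end{abstract}

\section{Introduction}

Many planning decisions cannot be undone, and must be made before the demand for them is known. Think of a provider that opens services over time and may never close one. Each customer benefits from the services that are open during her visit, with diminishing returns, and capacity rules limit which services can be open together. A provider that commits early may waste its capacity, while one that waits loses the customers who have already left.

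Awerbuch, Azar, Fiat and Leighton~\cite{AAFL96} studied this tradeoff for coverage objectives under a cardinality bound. Buchbinder, Naor, Ravi and Singh~\cite{BNRS12} allowed any matroid as the constraint and any weighted rank function as a customer's utility, and handled this generality with polyhedral methods. We show that a direct selection rule, in the spirit of~\cite{AAFL96}, is enough.

\subsection{Problem Setting, Main Result and Techniques}

A matroid $\M=(E,\I)$ with $|E|=m$ is given. Functions $f_1,\dots,f_n:2^E\to\mathbb{R}_+$, fixed in advance by an adversary, are revealed one per round. After seeing $f_i$, the algorithm picks $F_i\in\I$ with $F_i\supseteq F_{i-1}$, where $F_0=\emptyset$, and earns $f_i(F_i)$. The benchmark is $\OPT=\max_{O\in\I}\sum_i f_i(O)$. Each $f_i$ is the \emph{weighted rank function} of a matroid $\N_i$ on $E$ with weights $w_{i,e}\ge0$:
\[
f_i(S)=\max\Big\{\sum_{e\in I}w_{i,e}\ :\ I\subseteq S,\ I\text{ independent in }\N_i\Big\}.
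\]
Let $\fmin$ and $\fmax$ be the smallest and largest positive values among the $f_i(\{e\})$, and let $\fr=2\fmax/\fmin$. (If there is no positive value, then $\OPT=0$.) Logarithms are to base $2$, and are read as at least $1$ in asymptotic bounds.

\begin{theorem}\label{thm:main}
For weighted rank functions $f_1,\dots,f_n$, there is a randomized polynomial time online algorithm with
\[
\Ex\Big[\sum_{i=1}^n f_i(F_i)\Big]\ \ge\ \frac{\OPT}{24\,\lceil\log 2m\rceil\,\log(n\fr)}.
\]
In particular, the algorithm is $O(\log^2 n\log m\log\fr)$-competitive.
\end{theorem}

The last sentence is the main theorem of~\cite{BNRS12}; it follows from the inequality because $\log(n\fr)=O(\log n\log\fr)$. Like the algorithm behind that theorem, ours is told $n$, $\fmin$ and $\fr$. Section~\ref{sec:ext} shows that the ratio of~\cite{BNRS12} can be attained even without this information, and also treats general submodular functions.

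For unweighted rank functions our ratio is $O(\log n\log m)$. This may be compared with the lower bound $\Omega(\log n\log(m/r))$ for uniform matroids of rank $r$, due to~\cite{AAFL96} and recorded in~\cite[Lemma~1.2]{BNRS12}.

\medskip\noindent
{\bf Main Techniques.} We guess a scale $\tau$ and compete with those elements of the optimum that contribute about $\tau$ each. Every element keeps a score, the sum of the marginal values it has offered so far. Its threshold is a random multiple of a step $\delta=\Theta(\tau/\log m)$, at most $\tau/2$, and the distribution function of the threshold doubles with each step.

Two observations make up the analysis. First, an element that is selected at some threshold would earn at least $\delta$ at any lower threshold. So the algorithm earns $\Omega(\delta)$ per selected element, on average. Second, if few elements are selected, then most of the targeted optimal elements remain available to the end. Their scores stayed below $\tau/2$, which is possible only if the algorithm was already collecting a large part of their value.

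The proof in~\cite{BNRS12} uses a restricted linear program, uncrossing of tight sets, online rounding, a lemma on covering a random set by independent sets, and a reduction from weighted to unweighted functions. None of these is needed here.

\subsection{Related results}

The closest earlier works are~\cite{AAFL96} and~\cite{BNRS12}, and we borrow from both. The pick-a-winner strategy of~\cite{AAFL96} selects an option with a probability that grows exponentially in its past performance, and is analyzed by moving the selection to an earlier time. That is the idea behind Lemma~\ref{lem:size}. From~\cite{BNRS12} we take the grouping of optimal elements by contribution, the random guess of one group, and the heavy-tailed guess for unknown parameters. Our contribution is to score elements by their marginal values against the algorithm's own set. With these scores, the shifting argument survives both submodularity and the matroid constraint.

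Several smaller devices are also familiar. Linial and Saks~\cite{LS93} use truncated geometric variables for graph decomposition. Devanur, Jain and Kleinberg~\cite{DJK13} analyze online matching by fixing all random values but one and locating a critical value for the remaining one. Crediting an element with its marginal value over the elements chosen before it is standard in streaming algorithms, as in~\cite{CK15}.

For general monotone submodular functions, Devanur et al.~\cite{DDSSS13} combined~\cite{BNRS12} with an approximation by coverage functions, losing a factor of roughly $\sqrt m$. We know of no earlier polylogarithmic ratio for that case, and of no other proof of the theorem of~\cite{BNRS12}. Gupta and Levin~\cite{GL20} solve a covering counterpart of the problem, again by rounding a linear program. Other online models differ from ours in that the set may be chosen afresh in every round~\cite{GKS14}, or in that elements arrive rather than functions~\cite{BFS15,Singla26}.

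\section{Preliminaries}

We write $S+e$ for $S\cup\{e\}$. The independent sets of a matroid are closed under taking subsets and satisfy the \emph{exchange axiom}: if $X,Y\in\I$ and $|X|>|Y|$, then $Y+e\in\I$ for some $e\in X\setminus Y$.

The \emph{marginal value} of $e$ with respect to $S$ is $f(e\mid S)=f(S+e)-f(S)$. A function $f$ is \emph{monotone submodular} if $f(e\mid S)\ge f(e\mid T)\ge0$ whenever $S\subseteq T$. We always assume $f(\emptyset)=0$. Adding the elements of a set $B$ to $S$ one at a time shows that such a function satisfies
\begin{equation}\label{eq:sub}
f(B)\ \le\ f(S\cup B)\ \le\ f(S)+\sum_{e\in B}f(e\mid S).
\end{equation}
It is standard that weighted rank functions are monotone submodular, and that the greedy algorithm evaluates them in polynomial time from an independence oracle (see~\cite{Schrijver}).

\section{The Randomized Threshold Algorithm}\label{sec:alg}

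This section proves Theorem~\ref{thm:main}. We first split the optimum by scale. Call a set $A\in\I$ \emph{$\tau$-heavy} if $\sum_i f_i(B)\ge\tau|B|$ for every $B\subseteq A$. Let $J=\lfloor\log(n\fr)\rfloor$ and $\tau_j=2^j\fmin$.

\begin{lemma}\label{lem:split}
There are $\tau_j$-heavy sets $A_j$, for $0\le j<J$, such that $\OPT\le2\sum_j\tau_j|A_j|$.
\end{lemma}

\begin{proof}
Let $O$ be an optimal solution, and let $O_i\subseteq O$ attain the maximum that defines $f_i(O)$. For $e\in O$ put $v_e=\sum_{i:\,e\in O_i}w_{i,e}$. Since $B\cap O_i$ is independent in $\N_i$ for every $B$,
\begin{equation}\label{eq:values}
\sum_{e\in B}v_e\le\sum_i f_i(B)\quad\text{for all }B\subseteq O,\qquad\text{and}\qquad\sum_{e\in O}v_e=\OPT.
\end{equation}
If $e\in O_i$ then $w_{i,e}=f_i(\{e\})$, so every nonzero $v_e$ satisfies $\fmin\le v_e\le n\fmax<2^J\fmin$. The sets $A_j=\{e\in O:\tau_j\le v_e<2\tau_j\}$ therefore cover all elements with $v_e>0$, and both claims follow from~\eqref{eq:values}.
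\end{proof}

\subsection{Online Algorithm for a Fixed Scale}

Let $L=\lceil\log 2m\rceil$, and fix an order on $E$.

\algbox{{\bf Guessing Algorithm:} Pick $j$ uniformly from $\{0,\dots,J-1\}$ and run AlgT with scale $\tau_j$.}

\algbox{{\bf AlgT, with scale $\tau$:}
\begin{itemize}\setlength{\itemsep}{1pt}\setlength{\parskip}{0pt}
\item Set $\delta=\tau/(2L)$ and $F\gets\emptyset$. Give every element a \emph{score} $s_e\gets0$.
\item Give every element an independent \emph{level} $\ell_e\in\{0,\dots,L\}$, with $\Pr[\ell_e\le k]=2^{k-L}$ for $0\le k\le L$.
\item When $f_i$ arrives, give each $e\notin F$ a turn, in the fixed order:
\begin{itemize}
\item $s_e\gets s_e+f_i(e\mid F)$.
\item If $s_e\ge\ell_e\delta$ and $F+e\in\I$, then select $e$, that is, $F\gets F+e$.
\end{itemize}
\end{itemize}}

A level can be drawn as $\lceil\log U\rceil$, with $U$ uniform in $\{1,\dots,2^L\}$. Each round takes $O(m)$ function evaluations and independence tests, and the set always stays independent.

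Fix $\tau$. Let $F_i$ be the set at the end of round $i$, let $F=F_n$, and let $W=\sum_i f_i(F_i)$ be the total reward. The next three lemmas use only that the $f_i$ are monotone submodular. The first says that the algorithm is paid for the elements it selects.

\begin{lemma}[{\bf Selected Elements}]\label{lem:size}
$\Ex[|F|]\le\frac12+\frac{2}{\delta}\,\Ex[W]$.
\end{lemma}

\begin{proof}
If $e$ is selected in round $u$, and $P$ is the set held just before its selection, define its \emph{gain} as $g_e=\sum_{i\ge u}f_i(e\mid P)\ge0$. If $e$ is never selected, put $g_e=0$. Expanding each $f_i(F_i)$ into marginal values, in order of selection, gives $W=\sum_e g_e$. As $m2^{-L}\le\frac12$, it suffices to prove that for each $e$,
\begin{equation}\label{eq:one}
\Pr[e\in F]\ \le\ 2^{-L}+\tfrac{2}{\delta}\,\Ex[g_e].
\end{equation}
We prove this with the levels of all other elements fixed, so that $\ell_e$ determines the run.

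If $e$ is not selected at any positive level, then $\Pr[e\in F]\le\Pr[\ell_e=0]=2^{-L}$ and we are done. Otherwise let $k\ge1$ be the largest level at which $e$ is selected. In the run with $\ell_e=k$, say that $e$ is selected in round $t$, and let $P_1\subseteq\dots\subseteq P_t$ be the sets held at the start of its turns. Then $P_t+e\in\I$ and $\sum_{i\le t}f_i(e\mid P_i)\ge k\delta$.

Now take any level $\ell<k$, and let $u\le t$ be the first round with $\sum_{i\le u}f_i(e\mid P_i)\ge\ell\delta$. The runs with levels $\ell$ and $k$ are identical until one of them selects $e$. Since $P_u+e\subseteq P_t+e$ is independent, the run with level $\ell$ selects $e$ in round $u$ and adds it to $P_u$. In that run, by submodularity and the choice of $u$,
\[
g_e\ \ge\ \sum_{i=u}^{t}f_i(e\mid P_u)\ \ge\ \sum_{i=u}^{t}f_i(e\mid P_i)\ \ge\ k\delta-\ell\delta\ \ge\ \delta.
\]
Hence $\Ex[g_e]\ge\delta\Pr[\ell_e\le k-1]=\frac{\delta}{2}\Pr[\ell_e\le k]\ge\frac{\delta}{2}\Pr[e\in F]$, which gives~\eqref{eq:one}.
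\end{proof}

The second lemma says that the algorithm is also paid for the heavy elements that it could add but does not.

\begin{lemma}[{\bf Unselected Elements}]\label{lem:left}
If $A$ is $\tau$-heavy, then $|A|\le|F|+W/\delta$ in every run.
\end{lemma}

\begin{proof}
Let $B=\{e\in A\setminus F: F+e\in\I\}$. No element of the independent set $A\setminus B$ extends $F$, so $|A\setminus B|\le|F|$ by the exchange axiom.

An element $e\in B$ passed the independence test in all $n$ rounds and was never selected, so its final score is below $\ell_e\delta\le\tau/2$. The set held at its turn in round $i$ is contained in $F_i$, and therefore $\sum_i f_i(e\mid F_i)\le\tau/2$. By heaviness and~\eqref{eq:sub},
\[
\tau|B|\ \le\ \sum_i f_i(B)\ \le\ \sum_i f_i(F_i)+\sum_{e\in B}\sum_i f_i(e\mid F_i)\ \le\ W+\frac{\tau}{2}|B|.
\]
Thus $|B|\le2W/\tau\le W/\delta$.
\end{proof}

\begin{lemma}\label{lem:scale}
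If $A$ is $\tau$-heavy, then AlgT with scale $\tau$ has $\Ex[W]\ge\tau|A|/(12L)$.
\end{lemma}

\begin{proof}
We may assume $|A|\ge1$. Lemmas~\ref{lem:size} and~\ref{lem:left} give $|A|\le\frac12+\frac3\delta\Ex[W]$. Hence $\Ex[W]\ge\delta|A|/6=\tau|A|/(12L)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Each $\tau_j$ is guessed with probability $1/J$. By Lemmas~\ref{lem:scale} and~\ref{lem:split}, the expected reward is at least
\[
\frac1J\sum_{j=0}^{J-1}\frac{\tau_j|A_j|}{12L}\ \ge\ \frac{\OPT}{24LJ}.\qedhere
\]
\end{proof}

\section{Extensions}\label{sec:ext}

The proof of Theorem~\ref{thm:main} is complete. The two results below go beyond it, and both use AlgT unchanged.

\subsection*{Extension to general submodular functions}

\begin{theorem}
For arbitrary monotone submodular functions $f_i$, given by value oracles, there is a randomized polynomial time $O(\log m\log(mn\fr))$-competitive algorithm.
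\end{theorem}

\begin{proof}
Only Lemma~\ref{lem:split} needs a replacement. Order an optimal solution $O$ arbitrarily, and put $v_e=\sum_i f_i(e\mid O_{<e})$, where $O_{<e}$ is the set of elements of $O$ that precede $e$. By telescoping and submodularity, \eqref{eq:values} holds and $v_e\le n\fmax$.

We may assume $\OPT>0$. Then $f_i(\{e\})>0$ for some $i$ and some $e\in O$, so $\OPT\ge\fmin$. The elements with $v_e<\fmin/(2m)$ thus contribute at most $\OPT/2$ in total. Group the others as in Lemma~\ref{lem:split}, using the scales $\tau_j=2^j\fmin/(2m)$ for $0\le j<J'=\lfloor\log(2mn\fr)\rfloor$. This gives $\tau_j$-heavy sets $A_j$ with $\OPT\le4\sum_j\tau_j|A_j|$. By Lemma~\ref{lem:scale}, AlgT with a uniformly random one of these scales earns at least $\OPT/(48LJ')$ in expectation.
\end{proof}

\subsection*{Dealing with unknown parameters}

In~\cite{BNRS12}, not knowing $n$ or $\fr$ costs additional doubly logarithmic factors. The slack in Theorem~\ref{thm:main} lets us avoid this loss.

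\begin{theorem}
For weighted rank functions, there is a randomized polynomial time algorithm that is $O(\log^2n\log m\log\fr)$-competitive and is given none of $n$, $\fmin$ and $\fr$.
\end{theorem}

\begin{proof}
Skip any initial rounds whose functions are identically zero, and let $w\in[\fmin,\fmax]$ be the first positive singleton value seen. Draw an integer $h\ge1$ with probability $\frac{1}{h(h+1)}$, and then draw $t$ uniformly from $\{2^{h-1},\dots,2^h-1\}$. For every integer $x\ge1$ we have $\Pr[t=x]=\Omega(1/(x\log^2x))$. Do one of the following, each with probability $1/3$:
\begin{enumerate}\setlength{\itemsep}{1pt}\setlength{\parskip}{0pt}
\item Run AlgT with scale $2^{t-1}w$.
\item Run AlgT with scale $2^{-t}w$.
\item Wait for round $t$, and select the set that the greedy algorithm finds for $f_t$ in $\M$.
\end{enumerate}

Let $K=\log(n\fr)$. Every nonzero $v_e$ in the proof of Lemma~\ref{lem:split} lies in $[2^jw,2^{j+1}w)$ for some integer $j$ with $|j|\le K$. The first two options use each such scale $2^jw$ with probability $\Omega(1/(K\log^2K))$. Grouping the elements by these scales and applying Lemma~\ref{lem:scale} bounds the ratio by $O(\log m\cdot K\log^2K)$.

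For a monotone submodular function, the greedy algorithm finds an independent set of at least half the maximum value~\cite{FNW78}. So the third option earns at least $f_t(O)/2$ when $t\le n$, which bounds the ratio by $O(n\log^2n)$ as well.

Put $\rho=\log\fr$. If $\rho\ge n$, then $n\log^2n\le\rho\log^2n$. If $\log n\le\rho<n$, then $K\le2\rho<2n$, so $K\log^2K=O(\rho\log^2n)$. If $\rho<\log n$, then $K\log^2K=O(K^2)=O(\log^2n)$. In each case one of the two bounds is $O(\log^2n\log m\log\fr)$.

For the running time, draw $h$ lazily, by going through $h=1,2,\dots$ and stopping at $h$ with probability $1/(h+1)$. If the input read so far has $b$ bits, then $w$ and all positive scores lie between $2^{-\mathrm{poly}(b)}$ and $2^{\mathrm{poly}(b)}$. Within each option, all $t$ above some polynomial in $b$ therefore lead to the same decisions on this input. The draw can be paused whenever $t$ is known to be that large.
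\end{proof}

\end{document}
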